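\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{klem}{Key lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{req}[thm]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\kup}[1]{\left\langle #1\right\rangle}
\newcommand{\sU}{\mathsf U}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\sX}{\mathsf X}

\begin{document}
\title[Superficial webs and indecomposable modules]{A short proof that superficial $sl_3$-webs give indecomposable modules over the Khovanov--Kuperberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Robert's theorem that the projective $K^\epsilon$-modules of superficial non-elliptic webs are indecomposable and pairwise non-isomorphic. The Kuperberg bracket defines a positive form on webs. This reduces the required degree estimate to an induction on a single web, which we take apart from its boundary.
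\end{abstract}
\maketitle

\section{Introduction}

In 1996, Kuperberg \cite{Kup} showed that non-elliptic webs form bases of the invariant spaces of $U_q(sl_3)$. In 2004, Khovanov \cite{Kho} used foams to categorify the bracket of closed webs. In 2012, Mackaay, Pan and Tubbenhauer \cite{MPT} and Robert \cite{Rob13} treated webs with boundary: each non-elliptic web $w$ defines a projective module $P_w$ over an algebra $K^\epsilon$. This module can split, as it does for the web which Khovanov and Kuperberg \cite{KK} found not to be dual canonical. Robert proved that it does not split when $w$ is superficial. He bounds the degree of $\kup{\overline{w_1}w_2}$ by induction on pairs of webs. This requires three auxiliary classes of webs and a list of the ways in which the gluing line can cross a circle, a digon or a square. His later theory of red graphs \cite{Rob15} deals with arbitrary webs and gives another, longer, route to the superficial ones (see its use in \cite[\S6.1]{Lam}).

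Our purpose is to remove the case analysis. The form $\kup{\overline{w_1}w_2}$ is positive semi-definite, so we only need to estimate $\kup{\overline ww}$. A small face of $\overline ww$ can be found in symmetric position across the gluing line, and reducing it gives one of three identities (lemma~\ref{lem:peel}). The same identities, together with four-colourings of the faces, show that different webs give different modules. We quote only the state sum defining the bracket and Khovanov's formula for graded dimensions.

\subsubsection*{Acknowledgments}
The theorem and its reduction to a degree estimate are Robert's. So are lemma~\ref{lem:square} and the idea of its proof \cite[lemma~3.6]{Rob13}; it is the one combinatorial lemma we keep from his paper, and we prove it in full. Finding a $\sU$, a $\sY$ or an $\sH$ on the boundary by Euler's formula goes back to \cite{Kup}. Such pieces are removed from a minimal counterexample in \cite[\S7]{KK}, and from both halves of $\overline ww$ in \cite[proposition~3.38]{Pla} to prove a non-vanishing result. The description of the form as a scalar product is known, see \cite{MPT,Mac}. The facts on colourings go back to Tait and Heawood.

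\section{A reminder on webs and the algebra $K^\epsilon$}

\subsection{Webs and their faces}

Let $\epsilon$ be a sequence of $n$ signs which is \emph{admissible}, meaning that its sum is a multiple of $3$. An \emph{$\epsilon$-web} is a finite oriented graph in the lower half-plane, considered up to isotopy. It meets the horizontal axis in $n$ univalent \emph{ends}, oriented according to $\epsilon$. Its other nodes, called \emph{vertices}, are trivalent sinks or sources. Circles without vertices are allowed. A web without ends is \emph{closed}.

The ends $1,\dots,n$ cut the axis into \emph{gaps} $0,\dots,n$, numbered from left to right. A \emph{face} is a component of the complement of the web in the half-plane. It is \emph{outer} if it contains a gap, and \emph{inner} otherwise. Gaps $0$ and $n$ lie in the same face. Two faces are \emph{adjacent} if they share an edge, and $|F|$ is the number of vertices on the face $F$. A web is \emph{non-elliptic} if $|F|\geq6$ for every inner face $F$; in other words, it has no circle, digon or square.

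\begin{req}\label{req:three}
The faces of a web can be properly coloured with three colours: use $\mathbb Z/3$ and add $1$ on crossing an edge from its left to its right. This is consistent because a turn around a vertex adds $\pm3$. In particular no face is adjacent to itself, and each vertex lies on three distinct faces.
\end{req}

A \emph{smoothing} of a square is obtained by erasing two opposite sides, reversing the other two and forgetting the four vertices. The \emph{Kuperberg bracket} of closed webs is determined by $\kup{\emptyset}=1$ and three rules. A circle can be removed for a factor $q^{-2}+1+q^2$. A digon can be collapsed to an edge for a factor $q^{-1}+q$. A square can be replaced by the sum of its two smoothings.

\subsection{A positive form}

For $\epsilon$-webs $u$ and $w$, let $\overline u$ be the reflection of $u$ in the axis with its orientations reversed, and let $\overline uw$ be the closed web $\overline u\cup w$. We put
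\[
(u,w)=q^n\kup{\overline uw}.
\]
We extend this form bilinearly to real linear combinations of $\epsilon$-webs, and write $N(x)=(x,x)$. A \emph{Tait colouring} gives each edge one of three colours, so that the three edges at any vertex have different colours.

\begin{prop}\label{prop:state}
For every real $q>0$ there are vectors $T(w)$ in the Euclidean space $(\mathbb R^3)^{\otimes n}$ such that $\kup{\overline uw}=T(u)\cdot T(w)$. At $q=1$, the coordinates of $T(w)$ count the Tait colourings of $w$ with prescribed colours at the ends.
\end{prop}

\begin{proof}
The bracket is computed by the following state sum \cite[\S\S3--4]{KK}. Give each strand a copy of $\mathbb R^3$ with orthonormal basis $e_{-1},e_0,e_1$. Cut the web into cups, caps, splits and merges, and compose from bottom to top. Whatever the orientations, a cup and a split act by
\[
1\mapsto\sum_a q^a\,e_a\otimes e_{-a},
\qquad
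e_c\mapsto\sum_{a\neq b,\ a+b=c}q^{\operatorname{sgn}(a-b)/2}\,e_a\otimes e_b,
\]
and a cap and a merge act by the transposed maps. (Our $q$ is the $v$ of \cite{KK}. We have multiplied each map which changes the number of strands by $d$ by the factor $q^{d/2}$; these factors cancel in a closed web.) Thus $w$ gives a vector $T(w)$, and $\overline u$ gives the transpose of $T(u)$.

Read $e_a$ as the colour $a$ on an upward strand and as the colour $-a$ on a downward strand. The non-zero terms of the state sum are then exactly the Tait colourings, and each has weight $1$ at $q=1$.
\end{proof}

Hence, for $q>0$,
\begin{equation}\label{eq:pos}
N(x)\geq0\qquad\text{and}\qquad N(x+y)\leq2N(x)+2N(y).
\end{equation}

\subsection{The modules $P_w$}

The Khovanov--Kuperberg algebra $K^\epsilon$ is the finite-dimensional graded $\mathbb Q$-algebra of foams between non-elliptic $\epsilon$-webs, modulo Khovanov's relations. The identity foam of $w$ is an idempotent $1_w$, and $P_w=K^\epsilon1_w$. The space of all module maps from $P_u$ to $P_w$ is the foam space $1_uK^\epsilon1_w$. We only need its graded dimension \cite{Kho,MPT}:
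\begin{equation}\label{eq:dim}
\dim_q\hom_{K^\epsilon}(P_u,P_w)=(u,w).
\end{equation}

\section{The indecomposability theorem}

\subsection{Superficial webs, tame webs}

\begin{dfn}
An inner face is \emph{nested} if all the faces adjacent to it are inner. A web is \emph{superficial} if none of its faces is nested.
\end{dfn}

This is the definition of \cite{Rob13}, where the outer faces are joined across the axis into a single unbounded face. The inner faces of a superficial web are disks, since a closed component lying in an inner face would enclose a nested face.

\begin{thm}[{Robert, \cite[theorem~3.4]{Rob13}}]\label{thm:main}
For every admissible $\epsilon$, the $K^\epsilon$-modules $P_w$ attached to the superficial non-elliptic $\epsilon$-webs $w$ are indecomposable and pairwise non-isomorphic.
\end{thm}

We prove both assertions for ungraded modules, which implies them for graded modules. The induction creates some squares, so it runs over a slightly larger class of webs.

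\begin{dfn}
Two inner faces belong to the same \emph{block} if a chain of successively adjacent inner faces joins them. A web is \emph{tame} if it is superficial, all its inner faces have at least four vertices, and no block contains two squares.
\end{dfn}

These are the superficial semi-non-elliptic webs of \cite{Rob13}. Since webs are bipartite, the tame webs without squares are exactly the superficial non-elliptic webs.

\begin{lem}\label{lem:square}
Both smoothings of a square in a tame web are tame.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw (-0.7,-0.7) rectangle (0.7,0.7);
\draw (0.7,0.7)--(1.5,1.5) (-0.7,0.7)--(-1.5,1.5)
      (0.7,-0.7)--(1.5,-1.5) (-0.7,-0.7)--(-1.5,-1.5);
\node at (0,0) {$S$};
\node at (0,1.3) {$O$}; \node at (0,-1.3) {$C$};
\node at (-1.3,0) {$A$}; \node at (1.3,0) {$B$};
\node at (0,-2.3) {$w$};
\begin{scope}[xshift=6cm]
\draw[rounded corners] (-1.5,1.5)--(-0.7,0.7)--(-0.7,-0.7)--(-1.5,-1.5);
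\draw[rounded corners] (1.5,1.5)--(0.7,0.7)--(0.7,-0.7)--(1.5,-1.5);
\node at (-1.3,0) {$A$}; \node at (1.3,0) {$B$};
\node at (0,-2.3) {$w_1$};
\end{scope}
\begin{scope}[xshift=12cm]
\draw[rounded corners] (-1.5,1.5)--(-0.7,0.7)--(0.7,0.7)--(1.5,1.5);
\draw[rounded corners] (-1.5,-1.5)--(-0.7,-0.7)--(0.7,-0.7)--(1.5,-1.5);
\node at (0,1.3) {$O$}; \node at (0,-1.3) {$C$};
\node at (0,-2.3) {$w_2$};
\end{scope}
\end{tikzpicture}
\caption{A square and its smoothings. The face $O$ is outer.}
\label{fig:square}
\end{figure}

\begin{proof}
Name the faces around the square $S$ as in figure~\ref{fig:square}, with $O$ outer. Those of $A,B,C$ which are inner lie in the block of $S$, so they have at least six vertices.

We claim that if $A$ and $B$ are inner, then no chain of inner faces avoiding $S$ and $C$ joins them; in particular $A\neq B$. Otherwise a shortest such chain, closed up through $S$, carries a simple closed curve which separates $O$ from the closure of $C$. This curve meets no outer face, so all the outer faces lie outside it. The closure of $C$ then lies inside it, and $C$ is nested. This proves the claim.

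A smoothing erases only sides of $S$. So every remaining inner face is still adjacent to an outer face, no two blocks are joined, and only the block of $S$ changes.

In $w_1$, the faces $S$ and $C$ are absorbed by $O$. The faces $A$ and $B$, if inner, lose two vertices each. They are the only possible new squares, and by the claim they are not in the same block.

In $w_2$, the faces $A,S,B$ merge into a face which is either outer or has $|A|+|B|-4\geq8$ vertices. The face $C$, if inner, loses two vertices and is the only possible new square.

Since $S$ has disappeared in both cases, $w_1$ and $w_2$ are tame.
\end{proof}

The theorem will follow from \eqref{eq:dim} and the next statement.

\begin{klem}
Let $w$ and $w'$ be non-elliptic $\epsilon$-webs.
\begin{enumerate}
\item If $w$ is superficial, then $N(w)\in1+q\mathbb Z[q]$.
\item If $N(w-w')$ vanishes at $q=1$, then $w=w'$.
\end{enumerate}
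\end{klem}

Part (2) also follows from Kuperberg's basis theorem, but we give a direct proof.

\subsection{Proof of the key lemma and of the theorem}

The \emph{size} of a web is its number of vertices plus its number of ends. We write $k_i$ for the number of vertices on the face containing gap $i$.

\begin{lem}\label{lem:euler}
Let $w$ be a non-empty non-elliptic web. Then $w$ has at least two ends, and the following hold.
\begin{enumerate}
\item[(a)] If $w$ has two ends it is an arc. If it has three ends it is a tripod.
\item[(b)] Let $a<b$ be gaps lying in the same face, with $b-a$ minimal. For $a<i<b$, the face at gap $i$ is bounded by this gap and a path from end $i$ to end $i+1$. Moreover $\sum_{a<i<b}(3-k_i)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $w$ is connected, with $V$ vertices and $n$ ends. By Euler's formula it has $1+(V-n)/2$ inner faces. Each vertex lies on three faces, so $3V\geq6+3(V-n)+\sum_{i=1}^nk_i$, that is,
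\begin{equation}\label{eq:euler}
\sum_{i=1}^n(3-k_i)\geq6.
\end{equation}
This forces $n\geq2$. For general $w$, an innermost closed component would be non-elliptic with $n=0$, so there is none. Every component of $w$ is therefore non-elliptic and has at least two ends.

(a) By what precedes, $w$ is connected. If $n=2$, then \eqref{eq:euler} gives $k_1=k_2=0$. If $n=3$, no $k_i$ is zero, and \eqref{eq:euler} gives $k_1=k_2=k_3=1$.

(b) An arc drawn in a face from gap $a$ to gap $b$ encloses a union of components, with ends $a+1,\dots,b$. If one of these has first end $i+1$ and last end $j$, walking around it shows that gaps $i$ and $j$ lie in the same face. By minimality $(i,j)=(a,b)$, so there is only one such component. Its faces at the gaps strictly between $a$ and $b$ are faces of $w$, and its remaining outer face contributes at most $3$ to \eqref{eq:euler}.
\end{proof}

\begin{notation}
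Suppose that the face at gap $i$ is bounded by this gap and a path with $0$, $1$ or $2$ vertices. We then write $w=\sU u$, $w=\sY u$ or $w=\sH u$ respectively, where $u$ is the web of smaller size shown in figure~\ref{fig:peel}. In the last case, $\widehat u$ denotes $u$ with its ends $i$ and $i+1$ joined. For fixed $i$ and $\epsilon$ we extend these four operations linearly.
\end{notation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \s in {0,4,8,12}{
\begin{scope}[xshift=\s cm]
\draw[dashed] (-1.5,1.4)--(1.5,1.4);
\draw (-1.3,-0.8) rectangle (1.3,0);
\node at (0,-0.4) {$u$};
\draw (-1.05,0)--(-1.05,1.4) (1.05,0)--(1.05,1.4);
\end{scope}}
\draw[thick] (-0.4,1.4)--(-0.4,1.1) arc (180:360:0.4)--(0.4,1.4);
\draw[thick] (3.6,1.4)--(4,0.7)--(4.4,1.4) (4,0.7)--(4,0);
\draw[thick] (7.6,0)--(7.6,1.4) (8.4,0)--(8.4,1.4) (7.6,0.7)--(8.4,0.7);
\draw[thick] (11.6,0)--(11.6,0.3) arc (180:0:0.4)--(12.4,0);
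\node at (0,-1.4) {$\sU u$}; \node at (4,-1.4) {$\sY u$};
\node at (8,-1.4) {$\sH u$}; \node at (12,-1.4) {$\widehat u$};
\end{tikzpicture}
\caption{The four operations. A thin vertical line stands for any number of strands.}
\label{fig:peel}
\end{figure}

Every inner face of $u$ is an inner face of $w$, and those of its sides which border an outer face of $w$ also border an outer face of $u$. So $u$ is non-elliptic if $w$ is, and superficial if $w$ is.

\begin{lem}\label{lem:peel}
For every linear combination $x$ of webs with the appropriate boundary,
\begin{align*}
N(\sU x)&=(1+q^2+q^4)\,N(x),\\
N(\sY x)&=(1+q^2)\,N(x),\\
N(\sH x)&=N(x)+q^2N(\widehat x).
\end{align*}
\end{lem}

\begin{proof}
A $\sU$, a $\sY$ or an $\sH$ glued to its reflection forms a circle, a digon or a square. Apply the corresponding rule for the bracket; the two smoothings of the square in $\overline{\sH u}\,\sH u'$ are $\overline uu'$ and $\overline{\widehat u}\,\widehat{u'}$. The powers of $q$ come from the factor $q^n$ in the form: $\sU u$, $\sY u$, $\sH u$ have $2$, $1$, $0$ more ends than $u$, and $\widehat u$ has $2$ fewer.
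\end{proof}

\begin{proof}[Proof of the key lemma, part (1)]
We show by induction on the size that if $w$ is tame, then the Laurent polynomial $N(w)$ lies in $\mathbb Z[q]$, and that its constant term is $1$ if $w$ has no square. This is true for the empty web.

Suppose that $w$ has a square. Its smoothings $w_1$ and $w_2$ are tame by lemma~\ref{lem:square}. For $q>0$, the square rule and \eqref{eq:pos} give
\[
0\leq N(w)=N(w_1+w_2)\leq2N(w_1)+2N(w_2).
\]
By induction the right-hand side stays bounded as $q\to0$. So $N(w)$ contains no negative power of $q$.

Suppose that $w$ is non-empty and has no square. By lemma~\ref{lem:euler}(b), it is of the form $\sU u$, $\sY u$ or $\sH u$. The web $u$ is superficial and non-elliptic, so $N(u)\in1+q\mathbb Z[q]$ by induction. Lemma~\ref{lem:peel} settles the first two cases. In the third, $\widehat u$ is obtained from $w$, up to orientation, by erasing the two edges at ends $i$ and $i+1$. This merges only outer faces. The only inner face which can change is the one below the crossbar, and it loses two vertices. Hence $\widehat u$ is tame, $N(\widehat u)\in\mathbb Z[q]$ by induction, and
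\[
N(w)=N(u)+q^2N(\widehat u)\in1+q\mathbb Z[q].\qedhere
\]
\end{proof}

\begin{proof}[Proof of the key lemma, part (2)]
Set $q=1$. We use induction on the sum of the two sizes. If $n=0$ both webs are empty, so assume $n>0$.

By proposition~\ref{prop:state} we have $T(w)=T(w')$, so the same colourings of the ends extend to Tait colourings of $w$ and of $w'$. Identify the three edge colours with the non-zero elements of $(\mathbb Z/2)^2$. Taking differences across edges identifies proper colourings of the faces by this group, up to translation, with Tait colourings. So the same colourings of the gaps extend to proper four-colourings of the faces of $w$ and of $w'$. Now, in any web:
\begin{itemize}
\item two gaps lie in the same face if and only if every proper four-colouring gives them the same colour;
\item two gaps lie in adjacent faces if and only if every proper four-colouring gives them different colours.
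\end{itemize}
Indeed, start from the three-colouring of remark~\ref{req:three}. If the two faces are distinct, one of them can be repainted with the fourth colour. If they are not adjacent, both can. Thus these two relations between gaps are the same for $w$ and for $w'$.

We can therefore apply lemma~\ref{lem:euler}(b) to both webs with the same $a$ and $b$. Adding the two inequalities gives an $i$ with $a<i<b$ and $k_i+k'_i\leq5$, where $k'_i$ refers to $w'$. Say $k_i\leq k'_i$, so that $k_i\leq2$. We check that $k'_i=k_i$.
\begin{itemize}
\item If $k_i=0$, gaps $i-1$ and $i+1$ lie in the same face. An arc joining them in this face cuts off from $w'$ a non-elliptic web with two ends, so $k'_i=0$ by lemma~\ref{lem:euler}(a).
\item If $k_i=1$, these gaps lie in adjacent faces. An arc joining them across one edge cuts off from $w'$ a non-elliptic web with three ends, so $k'_i=1$ by the same lemma.
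\item If $k_i=2$, ends $i$ and $i+1$ have opposite signs. Sinks and sources alternate along a path, so $k'_i$ is even, and $k'_i=2$.
\end{itemize}
Hence $w=\sX u$ and $w'=\sX u'$ at gap $i$, for the same $\sX\in\{\sU,\sY,\sH\}$. Lemma~\ref{lem:peel} and \eqref{eq:pos} give $0\leq N(u-u')\leq N(w-w')=0$. By induction $u=u'$, and so $w=w'$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $w$ be superficial and non-elliptic. By \eqref{eq:dim} and part (1) of the key lemma, the finite-dimensional algebra $\operatorname{End}_{K^\epsilon}(P_w)$ is non-negatively graded, and its part of degree zero is $\mathbb Q\cdot\mathrm{id}$. Its part of positive degree is then a nilpotent ideal of codimension one. So its only idempotents are $0$ and $\mathrm{id}$, and $P_w$ is indecomposable.

If $P_w\simeq P_{w'}$, then by \eqref{eq:dim} the four polynomials $(w,w)$, $(w,w')$, $(w',w)$ and $(w',w')$ take the same value at $q=1$. So $N(w-w')$ vanishes at $q=1$, and $w=w'$ by part (2).
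\end{proof}

\end{document}
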